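\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\RR{\mathcal{R}}
\def\e{\mathbf{e}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{notn}[defn]{Notation}
\newtheorem{exmpl}[defn]{Example}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{obs}[defn]{Observation}

\newenvironment{undef}[1]{\par\vspace{3mm}\noindent{\bf #1}\it}{\par\vspace{3mm}}

\begin{document}

\title{Korobov's bound for nonlinear congruential generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Korobov's estimate for short segments of the linear
congruential generator, modulo a large power $q$ of a fixed prime, holds
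for every non-affine rational recurrence $u_{n+1}=f(u_n)$ with unbounded
periods. Segments of length $\exp((\log q)^{2/3+\varepsilon})$ are
uniformly distributed, and so are their tuples of any fixed number of
consecutive terms. For a general polynomial $f$, earlier bounds required
length $q^{1-o(1)}$. The proof rests on a gap theorem for the $p$-adic
power series that interpolates the orbit. For recurrences in several
variables we obtain cancellation in segments of length $q^{\varepsilon}$,
and we show that this range is best possible.
\end{abstract}
\maketitle

\section*{Introduction}

Since Lehmer introduced the linear congruential method around 1950,
iterating a function modulo an integer $q$ has been a standard way of
producing pseudorandom numbers, and powers of a fixed prime, above all
$q=2^k$, have been standard moduli \cite{Knuth,Nie92}. Only a tiny part of
the period is ever used, so the basic question is how short a segment of
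the sequence can be and still be uniformly distributed. For the linear
sequences $u_n=u_0g^n$ and such moduli, N.~M.~Korobov \cite{Kor72} proved
in 1972 that the associated exponential sums of length $N$ are
$O(N^{1-\eta\rho^2})$, where $\rho=\log N/\log q$ and $\eta>0$ is a
constant. This is non-trivial as soon as $\log N$ exceeds a constant
multiple of $(\log q)^{2/3}$.

\smallskip
Nonlinear generators were proposed in order to avoid the lattice structure
of the linear ones, but much less is known about their short segments. For
a general polynomial recurrence the available method is that of
H.~Niederreiter and I.~E.~Shparlinski \cite{NiSh99}, refined in
\cite{NiWi08} and carried over to composite moduli in \cite{EMWi06}. It
needs $N\ge q^{1-o(1)}$. For the quadratic generator there are results on
pairs over the full period \cite{EHNi91}, and for monomials we refer to
\cite{FHS04,BhSh24}. The inversive generator, which iterates a M\"obius
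transformation, was treated for $N\ge q^{1/2+\varepsilon}$ in
\cite{NiSh00,NiWi05}. L.~M\'erai and Shparlinski reached Korobov's range
for single terms of the split inversive generator \cite{MeSh20}, and later
for linear matrix generators \cite{MeSh23}. In \cite[\S4]{MeSh20} they raise
the problem of the joint distribution of consecutive terms of the inversive
generator in that range.

\smallskip
Here we establish Korobov's bound for all nonlinear polynomial and rational
generators in one variable, and for tuples of any length. In particular
this solves the problem just mentioned.

Fix a prime number $p$, possibly $2$. To treat all the moduli $p^k$ at once
we work in the ring $\Z_p$ of $p$-adic integers. A {\em generator} is a pair
$(f,u_0)$, where $f=A/B$ with $A,B\in\Z_p[X]$ and $u_0\in\Z_p$, such that
$B$ takes unit values along the sequence $u_{n+1}=f(u_n)$. Modulo $p^k$ this
sequence is eventually periodic, and $\tau_k$ denotes its period. For
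$u\in\Z_p$ and $q=p^k$ we write $\{u/q\}$ for the least non-negative residue
of $u$ modulo $q$, divided by $q$, and $\e(u/q):=\exp(2\pi i\{u/q\})$. A
vector with entries in $\Z_p$ is {\em primitive} if one of them is a unit.

\begin{undef}{Theorem 1.}
Let $(f,u_0)$ be a generator whose periods $\tau_k$ are unbounded, assume
that $f$ is not of the form $aX+b$, and let $s\ge1$. There exist $c,\eta>0$,
depending only on $p,f,u_0$ and $s$, such that the following holds for all
$q=p^k$, $L\ge0$ and $2\le N\le q$, with $\rho:=\log N/\log q$:
\begin{itemize}
\item for every primitive $h=(h_0,\dots,h_{s-1})\in\Z_p^s$,
$$\Big|\sum_{n=L}^{L+N-1}
\e\Big(\frac{h_0u_n+\cdots+h_{s-1}u_{n+s-1}}{q}\Big)\Big|
\le c\,N^{1-\eta\rho^2},$$
\item the points $(\{u_n/q\},\dots,\{u_{n+s-1}/q\})$, $L\le n<L+N$, have
discrepancy at most $c\,N^{-\eta\rho^2}$ in $[0,1)^s$.
\end{itemize}
\end{undef}

Neither hypothesis can be dropped. Bounded periods rule out uniform
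distribution, and if $f=aX+b$ then $u_{n+1}-au_n$ is constant. The constants
are uniform on compact families of polynomial or inversive generators
(Proposition \ref{uniform}), so the parameters of the generator may vary
with the modulus.

\smallskip
The proofs in \cite{Kor72,MeSh20,MeSh23} start from a closed formula for
$u_n$. Following an idea of A.~G.~Postnikov \cite{Pos56}, they expand it as a
polynomial in $n$ along arithmetic progressions, determine the $p$-adic
valuations of many of its coefficients, and apply Vinogradov's method. A
general nonlinear recurrence has no closed formula. The index $n$ can still
be regarded as a $p$-adic variable, by the interpolation of iterates due to
J.~Rivera-Letelier, J.~P.~Bell and B.~Poonen \cite{Riv03,Bel06,Poo14}. But
interpolation only shows that the coefficients are $p$-adically small, and
cancellation requires that some of them be not too small. We derive this
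from the recurrence itself. Let $v$ be the $p$-adic valuation.

\begin{undef}{Proposition 2.}
Under the hypotheses of Theorem 1 there exist integers $T,K\ge1$ with the
following property. For every $a\ge p$ and every primitive $h\in\Z_p^s$
there is an expansion
$$\sum_{i=0}^{s-1}h_i\,u_{a+Tn+i}=\sum_{j\ge0}c_j\,n^j,\qquad n\ge0,$$
in which $v(c_j)\ge j$ for all $j$, and for every $J\ge1$ some $j\ge J$
satisfies $v(c_j)\le KJ$.
\end{undef}

If this failed, the series would be extremely close to a polynomial $P$.
The algebraic relations between its translates would then hold approximately
for $P$, even on a large disc. On such a disc a translation hardly changes
$P$, and this is incompatible with the behavior of $f$ near infinity.
Comparing the growth of the two sides of $F(z+1)=f(F(z))$ is a classical
device for complex difference equations \cite{Yan80}; what we need is a
quantitative $p$-adic form of it for approximate solutions.

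Proposition 2 supplies a single large coefficient, whereas Korobov's bound
needs a positive proportion of them. We close this gap by moving the base
point of the expansion: at most base points, one large coefficient forces
all the preceding ones to be large too.

\smallskip
The same estimate applies to recurrences in several variables (see
Definition \ref{generator} for the terminology). There the answer is
different.

\begin{undef}{Proposition 3.}
Let $(f,u_0)$ be a regular generator of dimension $d$. Assume that for no
non-zero $h\in\Z_p^d$ is $h\cdot u_n$ a polynomial in $n$ on an infinite
arithmetic progression. Then for every $\varepsilon>0$ there exist
$c,\theta>0$ such that
$$\Big|\sum_{n=L}^{L+N-1}\e(h\cdot u_n/q)\Big|\le c\,Nq^{-\theta}$$
for all $q=p^k$, $L\ge0$, $N\ge q^{\varepsilon}$ and primitive $h\in\Z_p^d$.

For $d=2$, there is no function $\varepsilon(q)\to0$ such that for every
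such generator these sums are $o(N)$ uniformly in $h$ and
$N\ge q^{\varepsilon(q)}$.
\end{undef}

Our results concern the distribution of $\{u_n/q\}$ in the real unit
interval. The distribution of orbits in $\Z_p^d$ itself is a different
question, for which we refer to \cite{MKWe26}.

\bigskip
Here is the plan of the article.

Section \ref{gaps} recalls the interpolation of orbits (Lemma
\ref{interpolation}), studies the iterates of $f$ near their poles (Lemma
\ref{poles}) and proves Proposition 2 (Proposition \ref{gap}).

In Section \ref{sums} we estimate exponential sums whose phase is a $p$-adic
power series (Proposition \ref{series}). We deduce the first part of Theorem
1 (Theorem \ref{main}) and Proposition 3 (Proposition \ref{several} and
Example \ref{sharp}).

Section \ref{applications} contains the second part of Theorem 1 (Corollary
\ref{discrepancy}), the uniformity of the constants, and a consequence for
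the digits of recursively defined integers such as the Fermat numbers.

\section{Gaps in the interpolating series}\label{gaps}

The goal of this section is Proposition 2. We write $f^n$ for the $n$-th
iterate of $f$, and $\C_p$ for the completed algebraic closure of $\Q_p$,
with absolute value $|x|_p=p^{-v(x)}$. For a polynomial
$P=\sum_jc_jz^j\in\C_p[z]$ and $r>0$ we put $\|P\|_r:=\max_j|c_j|_p\,r^j$.
This norm is multiplicative.

\begin{notn}
Let $\RR$ be the ring of power series $\Phi=\sum_{j\ge0}c_jz^j\in\Z_p[[z]]$
with $v(c_j)\ge j$ for all $j$. For $\Phi\in\RR$ and $J\ge1$ we put
$$\mu_J(\Phi):=\min_{j\ge J}v(c_j)\in\N\cup\{\infty\}.$$
\end{notn}

An element of $\RR$ converges on $\Z_p$, and by Strassmann's theorem it is
determined by its values at the non-negative integers.

\begin{obs}\label{translation}
If $\Phi\in\RR$ and $a\in\Z_p$, then $\Phi(z+a)\in\RR$ and
$\mu_J(\Phi(z+a))=\mu_J(\Phi)$.
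\end{obs}

\begin{proof}
The $j$-th coefficient of $\Phi(z+a)$ is
$\sum_{i\ge j}\binom{i}{j}c_ia^{i-j}$. This gives the first claim and one
inequality. Translating by $-a$ gives the other.
\end{proof}

\begin{defn}\label{generator}
A {\em generator of dimension $d$} is a pair $(f,u_0)$, where
$f=(A_1/B,\dots,A_d/B)$ with $A_i,B\in\Z_p[X_1,\dots,X_d]$ and
$u_0\in\Z_p^d$, such that $B$ takes unit values along the sequence
$u_{n+1}=f(u_n)$. It is {\em regular} if the Jacobian determinant of $f$ at
$u_n$ is a unit for all $n\ge p^d$.
\end{defn}

The following lemma is known. We include Poonen's argument \cite{Poo14}
because we need the bound on the coefficients.

\begin{lem}\label{interpolation}
Let $(f,u_0)$ be a regular generator of dimension $d$, and let $T$ be a
positive multiple of $T_0:=p\,((p^d)!)^2$. For every $a\ge p^d$ there exists
$F_a\in\RR^d$ such that $F_a(n)=u_{a+Tn}$ for all $n\ge0$.

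Moreover, a generator of dimension one with unbounded periods is regular.
\end{lem}

\begin{proof}
Modulo $p$, the sequence $(u_n)_{n\ge p^d}$ is purely periodic, with a period
$\ell\le p^d$. Since $B(u_n)$ is a unit, the Taylor series of $f$ at $u_n$
has coefficients in $\Z_p$. Hence the components of
$$\varphi(Y):=\frac{f^{\ell}(u_a+pY)-u_a}{p}$$
lie in the ring $\Z_p\langle Y\rangle$ of power series whose coefficients
are in $\Z_p$ and tend to $0$. Furthermore
$\varphi(Y)\equiv b+\Lambda Y\pmod p$, where $b\in\Z_p^d$ and $\Lambda$ is
the Jacobian matrix of $f^\ell$ at $u_a$.

If $d=1$ and the generator is not regular, then $p$ divides $\Lambda$, and
$\varphi$ is a contraction of $\Z_p$. Then $u_{a+\ell n}$ converges as
$n\to\infty$, and all the periods divide $\ell$. This proves the last claim.

In the regular case $b+\Lambda Y$ is an affine permutation of $\F_p^d$, so
$\varphi^{(p^d)!}\equiv Y\pmod p$. The $j$-th iterate of a map $Y+p\psi(Y)$
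is congruent to $Y+jp\psi(Y)$ modulo $p^2$. Therefore
$\gamma:=\varphi^{T/\ell}$ satisfies $\gamma\equiv Y\pmod{p^2}$, and the
linear operator $\nabla\psi:=\psi\circ\gamma-\psi$ maps
$\Z_p\langle Y\rangle$ into $p^2\Z_p\langle Y\rangle$. By the binomial
theorem,
$$u_{a+Tn}=u_a+p\,\gamma^n(0)=u_a+p\sum_{m\ge0}\binom nm(\nabla^mY)(0).$$
Since $v(m!)\le m$, the $m$-th term of the sum is a polynomial in $n$ of
degree at most $m$ with coefficients divisible by $p^m$. So the right-hand
side lies in $\RR^d$.
\end{proof}

For the rest of the section, $(f,u_0)$ and $s$ are as in Theorem 1. As the
periods are unbounded, the $u_n$ are pairwise distinct.

\begin{lem}\label{independent}
The rational functions $1,f^0,f^1,f^2,\dots$ are linearly independent over
$\Q_p$. If $\deg f=1$, then $\infty$ is not a periodic point of $f$.
\end{lem}

\begin{proof}
Let $\delta:=\deg f\ge1$. If $\delta\ge2$, a linear combination of
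$1,f^0,\dots,f^{j-1}$ has degree at most
$1+\delta+\cdots+\delta^{j-1}<\delta^j$, so it differs from $f^j$.

Let $\delta=1$. Since $f$ is not affine, $f(\infty)\ne\infty$. If
$f^j(\infty)=\infty$ with $j\ge1$, then $f^j$ fixes three distinct points of
$\PP^1(\C_p)$, namely $\infty$, $f(\infty)$ and a fixed point of $f$. Then
$f^j$ is the identity, against $u_j\ne u_0$. Hence $\infty$ is not periodic,
the poles of $f^0,f^1,\dots$ are pairwise distinct, and independence follows.
\end{proof}

\begin{notn}\label{data}
We fix a multiple $T\ge s$ of $T_0$ and put $g:=f^T$. If $\infty$ is a
periodic point of $f$, we replace $T$ by a multiple so that
$g(\infty)=\infty$ and the multiplier $\lambda$ of $g$ at $\infty$ (its
derivative in a local coordinate) is either $1$ or not a root of unity. In
that case $g$ fixes each point of the cycle of $\infty$, with the same
multiplier $\lambda$. For $h\in\Z_p^s$ we put
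$$E_i:=f^{i+T}-f^i\quad(0\le i<s),\qquad G_h:=\sum_{i=0}^{s-1}h_iE_i.$$
By Lemma \ref{independent}, $G_h$ is not constant if $h\ne0$. Finally we fix
an integer $\nu\ge\sum_i\deg E_i$, so that $\deg G_h\le\nu$ for all $h$, and
we put $m:=\nu(\nu+1)+1$.
\end{notn}

The next lemma says that a large value of $G_h$ cannot be nearly repeated
many times along an orbit of $g$. We use the differences $E_i$ instead of
the $f^i$ in order to cover the case $\lambda=1$.

\begin{lem}\label{poles}
For every sufficiently large $C>1$ the following holds. If $h\in\Z_p^s$,
$x\in\PP^1(\C_p)$ and $y:=G_h(x)$ satisfy $C\le|y|_p<\infty$, then at most
$\nu+1$ integers $n\in[1,m]$ satisfy
\begin{equation}\label{return}
|G_h(g^n(x))-y|_p\le|y|_p/C.
\end{equation}
\end{lem}

\begin{proof}
Suppose that there are counterexamples $(h,x)$ for a sequence of values
$C\to\infty$. Passing to a subsequence, we may assume that (\ref{return})
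holds for fixed integers $2\le n_0<\cdots<n_\nu\le m$. Put
$x_i:=g^{n_i}(x)$. Then $|G_h(x_i)|_p=|y|_p\to\infty$.

Everywhere on $\PP^1(\C_p)$ we have $|G_h|_p\le\max_j|E_j|_p$, where the
value $\infty$ is allowed. A rational function is bounded outside any
neighborhood of its finitely many poles, as one sees by factoring its
denominator. So along a further subsequence $x$ tends to a pole $\zeta$ of
some $E_j$. Then $x_0$ tends to $\omega:=g^{n_0}(\zeta)$, and $\omega$ must
also be a pole of some $E_j$.

Now $f^b(\zeta)=\infty$ for some $0\le b<2T$, so
$\omega=f^{n_0T-b}(\infty)$ with $n_0T-b\ge1$. Also $f^{b'}(\omega)=\infty$
for some $b'\ge0$. Hence $\infty$ is periodic and $\omega$ belongs to its
cycle. In particular $g(\omega)=\omega$, and all the $x_i$ tend to $\omega$.
Let $w:=X-\omega$ if $\omega\ne\infty$, and $w:=1/X$ otherwise.

\smallskip
\noindent$\bullet$ Case $\lambda=1$. Then $f$ is unramified at every point of
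the cycle, so $f^j=\alpha_j/w+O(1)$ near $\omega$, with $\alpha_j\in\C_p$.
Since $w\circ g=w+O(w^2)$, every $E_j=f^j\circ g-f^j$ is regular at $\omega$.
This is a contradiction.

\smallskip
\noindent$\bullet$ Case $\lambda$ not a root of unity, including
$\lambda=0$. Write $G_h=\Pi_h(1/w)+H_h$, where $\Pi_h$ is a polynomial of
degree at most $\nu$ with $\Pi_h(0)=0$, and $H_h$ is regular at $\omega$. As
$H_h$ depends linearly on $h\in\Z_p^s$, it is bounded on a fixed neighborhood
of $\omega$, uniformly in $h$.

If some $x_i$ equals $\omega$, then $G_h$ is finite at $\omega$, so $\Pi_h=0$
and $|y|_p=O(1)$. Hence $w_i:=w(x_i)\ne0$ for all $i$ once $C$ is large. For
$i<j$ we have $w_j/w_i\to\lambda^{n_j-n_i}\ne1$. Therefore $1-w_j/w_i$ is
bounded away from $0$ for all $i\ne j$. Lagrange's formula for the polynomial
$\Pi_h-y$, with nodes $1/w_0,\dots,1/w_\nu$, evaluated at $0$, reads
$$-y=\sum_{i=0}^{\nu}\big(\Pi_h(1/w_i)-y\big)\prod_{j\ne i}
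\frac1{1-w_j/w_i}.$$
By (\ref{return}) this gives $|y|_p=O(1+|y|_p/C)$, which is impossible
because $|y|_p\ge C\to\infty$.
\end{proof}

We can now prove Proposition 2.

\begin{prop}\label{gap}
There exists an integer $K\ge1$ such that for all $a\ge p$ and all primitive
$h\in\Z_p^s$, the series $\Phi_{a,h}:=\sum_{i=0}^{s-1}h_iF_{a+i}\in\RR$
satisfies
$$\mu_J(\Phi_{a,h})\le KJ\qquad\mbox{for all }J\ge1.$$
\end{prop}

\begin{proof}
Since $\Phi_{a+T,h}(z)=\Phi_{a,h}(z+1)$, by Observation \ref{translation} we
may assume $p\le a<p+T$. Put $G:=G_h$ and
$\Psi(z):=\Phi_{a,h}(z+1)-\Phi_{a,h}(z)$. Then
$$\Psi(n)=G(u_{a+Tn})\quad(n\ge0)\qquad\mbox{and}\qquad
\mu_J(\Phi_{a,h})\le\mu_J(\Psi).$$
The function $G$ is not constant and the $u_n$ are distinct, so
$\mu_1(\Psi)$ is finite. It is then a locally constant function of $h$. The
primitive vectors form a compact set, so there is an integer $\kappa\ge0$,
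independent of $a$ and $h$, with $\mu_1(\Psi)\le\kappa$. Let $C$ be a power
of $p$ for which Lemma \ref{poles} holds, and put
\begin{equation}\label{constants}
r:=Cp^{\kappa},\qquad D:=\nu\,(1+(\deg g)^m),\qquad K:=2D\log_pr.
\end{equation}

Assume that $\mu_J(\Psi)>KJ$, and let $P\in\Z_p[z]$ be the sum of the terms
of $\Psi$ of degree less than $J$. Then
\begin{equation}\label{close}
P\equiv\Psi\pmod{p^{KJ+1}}.
\end{equation}
As $K\ge\kappa$, some non-constant term of $P$ has a coefficient of valuation
at most $\kappa$. Since $|P(0)|_p\le1$, we obtain
\begin{equation}\label{large}
R:=\|P\|_r=\|P-P(0)\|_r\ge p^{-\kappa}r=C.
\end{equation}

\smallskip
\noindent$\bullet$ {\em The relations.} For $1\le n\le m$ write $G=U/V$ and
$G\circ g^n=U_n/V_n$ as quotients of coprime binary forms over $\Q_p$. Let
$W_n(Y,Z)$ be the resultant of the forms $U-YV$ and $U_n-ZV_n$. Its total
degree is at most $\deg G+\deg(G\circ g^n)\le D$, and for $y,y'\in\C_p$,
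\begin{equation}\label{zeros}
W_n(y,y')=0\iff G(x)=y\mbox{ and }G(g^n(x))=y'
\mbox{ for some }x\in\PP^1(\C_p).
\end{equation}
In particular $W_n\ne0$. We scale it so that its coefficients lie in $\Z_p$
and one of them is a unit.

The series $W_n(\Psi(z),\Psi(z+n))\in\RR$ vanishes at all non-negative
integers, hence identically. By (\ref{close}), the polynomial
$W_n(P(z),P(z+n))$ is divisible by $p^{KJ+1}$. Its degree is at most $DJ$,
so
\begin{equation}\label{upper}
|W_n(P(z),P(z+n))|_p<p^{-KJ}r^{DJ}=r^{-DJ}\le C^{-D}
\qquad\mbox{for }|z|_p\le r.
\end{equation}
We shall find $n$ and $z\in\C_p$ that violate this inequality.

\smallskip
\noindent$\bullet$ {\em The choice of $n$.} As a polynomial in $Z$, each
$W_n$ has a coefficient $Q_n\in\Z_p[Y]$ with $\|Q_n\|_1=1$. We have
$|Q_n(y)|_p=\|Q_n\|_R\ge1$ for all $y$ with $|y|_p=R$ outside finitely many
open discs of radius $R$. The residue field of $\C_p$ is infinite, so we can
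fix $y\in\C_p$ with
\begin{equation}\label{generic}
|y|_p=R\qquad\mbox{and}\qquad\|W_n(y,\cdot)\|_1\ge1\quad(1\le n\le m).
\end{equation}
The equation $G(x)=y$ has at most $\nu$ solutions. By Lemma \ref{poles}, each
of them satisfies (\ref{return}) for at most $\nu+1$ values of $n$. Since
$m>\nu(\nu+1)$, we can fix an $n\in[1,m]$ for which none of them does. By
(\ref{zeros}), every root $\beta$ of $W_n(y,Z)$ then satisfies
$|y-\beta|_p>R/C$.

\smallskip
\noindent$\bullet$ {\em The choice of $z$.} If all the roots of $P-y$ had
absolute value greater than $r$, we would have
$|P(0)-y|_p>\|P-P(0)\|_r$, against (\ref{large}). So there is $z\in\C_p$ with
$|z|_p\le r$ and $P(z)=y$. Put $y':=P(z+n)$. From
$|(z+n)^j-z^j|_p\le r^{j-1}$ we get $|y'-y|_p\le R/r\le R/C$.

It follows that $|y'-\beta|_p=|y-\beta|_p$ for every root $\beta$ of
$W_n(y,Z)$. This number equals $|\beta|_p$ if $|\beta|_p>R$, and it exceeds
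$R/C$ in any case. Hence $|y'-\beta|_p\ge\max(1,|\beta|_p)/C$. Multiplying
over the at most $D$ roots and using (\ref{generic}),
$$|W_n(y,y')|_p\ge C^{-D}\,\|W_n(y,\cdot)\|_1\ge C^{-D}.$$
This contradicts (\ref{upper}).
\end{proof}

\section{Exponential sums}\label{sums}

We now turn a bound for $\mu_{2J}$ into cancellation in sums of length
$q^{3/J}$. Let $V_{\ell,n}(M)$ be the number of solutions of
$$x_1^i+\cdots+x_\ell^i=y_1^i+\cdots+y_\ell^i\qquad(1\le i\le n)$$
in integers $1\le x_j,y_j\le M$. Since $n$ will grow with $q$, we use
Vinogradov's mean value theorem in the explicit form of S.~B.~Stechkin
\cite{Ste75}, as quoted in \cite[\S1]{For02}.

\begin{teo}\label{vmvt}
There is an absolute constant $C_0$ such that for all integers $n\ge2$,
$r\ge1$, $M\ge1$ and $\ell=rn$,
$$V_{\ell,n}(M)\le\exp(C_0n^3\log n)\,M^{2\ell-n(n+1)/2+\Delta},\qquad
\Delta:=\frac{n^2}2\Big(1-\frac1n\Big)^r.$$
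\end{teo}

The following is the double sum estimate of Vinogradov and Korobov (compare
\cite[Lemma 3]{Kor72}), in the simple case of rational coefficients.

\begin{lem}\label{double}
Let $\ell,M\ge1$ be integers, $\alpha_1,\dots,\alpha_n\in\Q_p$ and
$I\subset\{1,\dots,n\}$. Assume that $q_i:=|\alpha_i|_p$ satisfies
$1\le q_i\le M^i$ for $i\in I$. Then
$\sigma:=\sum_{x,y=1}^M\e(\sum_{i=1}^n\alpha_ix^iy^i)$ satisfies
$$|\sigma|^{2\ell^2}\le(6\ell^2)^n\,M^{4\ell^2-4\ell+n(n+1)}\,
V_{\ell,n}(M)^2\prod_{i\in I}q_i^{-1}.$$
\end{lem}

\begin{proof}
Write $V:=V_{\ell,n}(M)$ and put $q_i:=1$ for $i\notin I$. For
$\xi\in\Z^n$ let $R(\xi)$ be the number of integer vectors
$(y_1,\dots,y_\ell)\in[1,M]^\ell$ with $\sum_jy_j^i=\xi_i$ for all $i$. Thus
$\sum R(\xi)=M^\ell$ and $\sum R(\xi)^2=V$. By H\"older's inequality,
$$|\sigma|^\ell\le M^{\ell-1}\sum_{x=1}^M
\Big|\sum_{y=1}^M\e\Big(\sum_i\alpha_ix^iy^i\Big)\Big|^\ell
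\le M^{\ell-1}\sum_\xi R(\xi)\,|U(\xi)|,$$
where $U(\xi):=\sum_{x=1}^M\theta_x\,\e(\sum_i\alpha_i\xi_ix^i)$ for suitable
$\theta_x$ of modulus one. A second application of H\"older's inequality
gives
$$|\sigma|^{2\ell^2}\le M^{4\ell^2-4\ell}\,V\sum_\xi|U(\xi)|^{2\ell}.$$
Here we may let $\xi_i$ run from $1$ to the least multiple
$\Lambda_i$ of $q_i$ with $\Lambda_i\ge\ell M^i$. Then
$\Lambda_i\le2\ell M^i$.

Expand $|U(\xi)|^{2\ell}=\sum_\zeta\gamma(\zeta)\,
\e(\sum_i\alpha_i\xi_i\zeta_i)$ over integer vectors with
$|\zeta_i|<\ell M^i$. By the Cauchy--Schwarz inequality,
$|\gamma(\zeta)|\le\sum_\xi R(\xi)R(\xi+\zeta)\le V$. After summing over
$\xi$, only those $\zeta$ survive for which $q_i$ divides $\zeta_i$ for all
$i$. This leaves at most $3\ell M^i/q_i$ values of $\zeta_i$. Hence
$\sum_\xi|U(\xi)|^{2\ell}\le V\prod_i(6\ell^2M^{2i}/q_i)$, and the lemma
follows.
\end{proof}

\begin{prop}\label{series}
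For every integer $K\ge1$ there exist $c>0$ and $0<\eta\le1$, depending only
on $p$ and $K$, with the following property. If $J\ge1$ is an integer and
$\Phi\in\RR$ satisfies $\mu_{2J}(\Phi)\le KJ$, then
$$\Big|\sum_{a=0}^{N-1}\e(\Phi(a)/q)\Big|\le c\,Nq^{-\eta/J^3}
\qquad\mbox{for all }q=p^k\mbox{ and }N\ge q^{3/J}.$$
\end{prop}

\begin{proof}
Implied constants depend only on $p$ and $K$. We may assume $k\ge16KJ^3$,
since otherwise the claim holds trivially with $c=p^{16K}$. Put
$$n:=16KJ,\qquad t:=\lceil k/n\rceil,\qquad M:=\lceil q^{1/J}\rceil.$$
Then $k/n\ge J^2\ge1$, $t\le2k/n$, $p^t\le q^{1/(8J)}$ and $M\le2q^{1/J}$.
For $a\in\Z$ write
$$\Phi(a+p^tz)=\sum_{i\ge0}b_i(a)z^i.$$
We have $v(b_i(a))\ge ti$, so $q$ divides $b_i(a)$ for $i\ge n$. We call $a$
{\em good} if $v(b_i(a))\le k/2$ for all $i$ with $J<i\le2J$.

\smallskip
\noindent$\bullet$ {\em Most $a$ are good.} Fix $0\le a_0<p^t$ and
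$J<i\le2J$. For $y\in\Z$,
$$b_i(a_0+p^ty)\equiv Q(y)\pmod q,\qquad
Q(y):=\sum_{j=i}^{n-1}\binom ji\,b_j(a_0)\,y^{j-i}.$$
By Observation \ref{translation}, for some $j\ge2J$ the $j$-th coefficient of
$\Phi(z+a_0)\in\RR$ has valuation at most $KJ$. This forces $j\le KJ<n$. As
$\binom ji\le2^j$, we get
$$v\Big(\binom ji\,b_j(a_0)\Big)\le j+tj+KJ\le KJ(t+2)\le\frac{4KJk}{n}
=\frac k4.$$
Thus $\|Q\|_1\ge q^{-1/4}$. For $y\in\Z$ we have
$|Q(y)|_p=\|Q\|_1\prod_\beta|y-\beta|_p$, where $\beta$ runs over the fewer
than $n$ roots of $Q$ in $\C_p$ with $|\beta|_p\le1$. If
$v(b_i(a_0+p^ty))>k/2$, then $|Q(y)|_p<q^{-1/2}$, and so
$|y-\beta|_p<q^{-1/(4n)}$ for some $\beta$. This confines $y$ to fewer than
$n$ residue classes modulo $p^{t'}$, where $t':=\lceil k/(4n)\rceil\le t$.

Letting $a_0$ and $i$ vary, the integers that are not good lie in at most
$Jnp^t$ classes modulo $p^{t+t'}$, and $p^{t+t'}\le N$. Their number in
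$[0,N)$ is therefore at most
\begin{equation}\label{bad}
2Jn\,Nq^{-1/(4n)}=O(Nq^{-1/(8n)}),
\end{equation}
where we used $q^{1/(8n)}\ge2^{J^2/8}$.

\smallskip
\noindent$\bullet$ {\em The double sums at good $a$.} Put
$$\sigma(a):=\sum_{x,y=1}^M
\e\Big(\sum_{i=1}^n\frac{b_i(a)}{q}\,x^iy^i\Big).$$
If $a$ is good, then $q^{1/2}\le|b_i(a)/q|_p\le q\le M^i$ for $i$ in
$I:=\{J+1,\dots,2J\}$. Let $B:=\lceil\log(1024K^2)\rceil$. We apply Theorem
\ref{vmvt} with $r=Bn$, so that $\ell=Bn^2$ and
$\Delta\le\frac12n^2\exp(-B)\le J^2/8$. Lemma \ref{double} gives
\begin{align*}
\big(|\sigma(a)|/M^2\big)^{2\ell^2}
&\le(6\ell^2)^n\exp(2C_0n^3\log n)\,M^{J^2/4}\,q^{-J/2}\\
&\le\exp(O(n^3\log n))\,q^{-J/4}.
\end{align*}
Since $2\ell^2=2B^2n^4$, we conclude that
\begin{equation}\label{good}
|\sigma(a)|=O(M^2q^{-\eta/J^3}),\qquad\eta:=\frac1{8B^2(16K)^4}.
\end{equation}

\smallskip
\noindent$\bullet$ {\em Conclusion.} For $1\le x,y\le M$, replacing $a$ by
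$a+p^txy$ changes the sum by at most $2p^tM^2\le8Nq^{-1/(2J)}$. Averaging
over $x$ and $y$,
$$\Big|\sum_{a=0}^{N-1}\e(\Phi(a)/q)\Big|
\le\frac1{M^2}\sum_{a=0}^{N-1}|\sigma(a)|+8Nq^{-1/(2J)}.$$
We use (\ref{good}) for the good $a$, and (\ref{bad}) with
$|\sigma(a)|\le M^2$ for the others. Both $1/(8n)$ and $1/(2J)$ exceed
$\eta/J^3$, so the proof is complete.
\end{proof}

The first part of Theorem 1 is the case $N=q^\rho$ of the next statement.

\begin{teo}\label{main}
Let $(f,u_0)$ be a generator of dimension one with unbounded periods, where
$f$ is not affine, and let $s\ge1$. There exist $c>0$ and $0<\eta\le1$ such
that
$$\Big|\sum_{n=L}^{L+N-1}
\e\Big(\frac{h_0u_n+\cdots+h_{s-1}u_{n+s-1}}{q}\Big)\Big|
\le c\,Nq^{-\eta\rho^3}$$
for all $q=p^k$, $0<\rho\le1$, $L\ge0$, $N\ge q^\rho$ and all primitive
$h\in\Z_p^s$. The constants depend only on $p$, on $T$, and on the integer
$K$ of Proposition \ref{gap}.
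\end{teo}

\begin{proof}
The claim is trivial if $q^\rho$ is bounded in terms of $p$ and $T$. So we
may assume that $N':=\lfloor(N-p)/T\rfloor$ satisfies
$N'\ge N^{1/2}\ge q^{\rho/2}$. Up to an error of at most
$p+T\le(p+T)Nq^{-\rho}$, the sum equals
$$\sum_{a=L+p}^{L+p+T-1}\ \sum_{n=0}^{N'-1}\e(\Phi_{a,h}(n)/q).$$
Let $J:=\lceil6/\rho\rceil\le7/\rho$. Then $N'\ge q^{3/J}$, and
$\mu_{2J}(\Phi_{a,h})\le2KJ$ by Proposition \ref{gap}. We apply Proposition
\ref{series}, with $2K$ in place of $K$, to each inner sum, and divide its
constant $\eta$ by $7^3$.
\end{proof}

In several variables we do not have Proposition \ref{gap}, but for a fixed
$J$ compactness is enough. This gives the first half of Proposition 3.

\begin{prop}\label{several}
Let $(f,u_0)$ be a regular generator of dimension $d$ such that for no
non-zero $h\in\Z_p^d$ is $h\cdot u_n$ a polynomial in $n$ on an infinite
arithmetic progression. For every $\varepsilon>0$ there exists $\theta>0$
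such that $\sum_{n=L}^{L+N-1}\e(h\cdot u_n/q)=O(Nq^{-\theta})$, uniformly in
$q=p^k$, $L\ge0$, $N\ge q^\varepsilon$ and primitive $h$.
\end{prop}

\begin{proof}
Apply Lemma \ref{interpolation} with $T=T_0$, and let
$J:=\lceil6/\varepsilon\rceil$. By hypothesis $\mu_{2J}(h\cdot F_a)$ is finite
for all $a\ge p^d$ and all primitive $h$. It is locally constant in $h$, and
by Observation \ref{translation} it depends only on the class of $a$ modulo
$T$. Hence it is at most $KJ$ for some $K$ independent of $a$ and $h$. We
split the sum into $T$ progressions as in the proof of Theorem \ref{main},
discarding $p^d$ initial terms, and apply Proposition \ref{series}.
\end{proof}

The second half of Proposition 3 comes from a recurrence that contains a
$p$-adic Liouville number.

\begin{exmpl}\label{sharp}
For $\alpha\in\Z_p\setminus\Z$ consider the regular generator
$$f(X,Y):=\Big(\frac X{1+pX},\ Y(1+p\alpha X)\Big),\qquad u_0:=(1,1).$$
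Its orbit $u_n=(x_n,y_n)$ is given by
$$x_n=\frac1{1+pn},\qquad y_n=\prod_{i=0}^{n-1}\frac{1+p(i+\alpha)}{1+pi}.$$

It satisfies the hypothesis of Proposition \ref{several}. Indeed, suppose
that $h_1x_n+h_2y_n$, with $h\ne0$, is a polynomial on a progression of
difference $T$. Then $h_2\ne0$, so $y_n=R(n)$ on that progression for a
non-zero rational function $R$, and
$$\frac{R(z+T)}{R(z)}=\prod_{i=0}^{T-1}\frac{1+p(z+i+\alpha)}{1+p(z+i)}
=1+\frac{T\alpha}z+O(z^{-2}).$$
The left-hand side is $1+Tb/z+O(z^{-2})$, where $-b\in\Z$ is the order of
$R$ at infinity. So $\alpha=b\in\Z$, a contradiction.

Now let a function $\varepsilon(q)\to0$ be given. Take
$\alpha:=\sum_{i\ge1}p^{k_i}$, where $k_{i+1}\ge k_i+2$, so that
$\alpha\notin\Z$. Suppose that $k_1,\dots,k_j$ have been chosen, and put
$$J:=\sum_{i\le j}p^{k_i},\qquad q:=p^{k_{j+1}},\qquad
N:=\lceil q^{1/(2J)}\rceil,\qquad h:=\Big(0,\prod_{i=0}^{J-1}(1+pi)\Big).$$
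Since $\alpha\equiv J\pmod q$, the product defining $y_n$ telescopes modulo
$q$, and
$$h\cdot u_n\equiv\prod_{i=0}^{J-1}(1+p(n+i))\pmod q.$$
For $0\le n<N$ the right-hand side lies between $0$ and $(p(N+J))^J$. We
choose $k_{j+1}$ so large that $(p(N+J))^J\le q/6$ and
$\varepsilon(q)\le1/(2J)$. Then $N\ge q^{\varepsilon(q)}$, and the real part
of $\sum_{n<N}\e(h\cdot u_n/q)$ is at least $N/2$. This happens for
infinitely many $q$.
\end{exmpl}

\section{Pseudorandom numbers}\label{applications}

We return to dimension one and draw the consequences of Theorem \ref{main}.

\subsection{The serial test}

The {\em discrepancy} of $N$ points in $[0,1)^s$ is the supremum, over all
boxes with sides parallel to the axes, of the absolute difference between the
proportion of the points that lie in the box and its volume. The following
corollary completes the proof of Theorem 1, after renaming $\eta$.

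\begin{cor}\label{discrepancy}
In the setting of Theorem \ref{main}, the $N$ points
$$(\{u_n/q\},\dots,\{u_{n+s-1}/q\}),\qquad L\le n<L+N,$$
have discrepancy $O(q^{-\eta\rho^3/4})$, with an implied constant that
depends only on $c$ and $s$.
\end{cor}

\begin{proof}
For $h\in\Z^s$ let $S_h$ denote the sum in Theorem \ref{main}. By the
Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DrTi97}, for every
integer $H\ge1$ the discrepancy is at most a constant depending on $s$ times
$$\frac1H+\frac1N\sum_{0<\max_i|h_i|\le H}
\frac{|S_h|}{\prod_i\max(1,|h_i|)}.$$
Take $H:=\lfloor q^{\eta\rho^3/2}\rfloor\le q^{1/2}$. Each $h$ in the sum is
$p^b$ times a primitive vector, with $p^b\le H$. Theorem \ref{main} for the
modulus $q/p^b\ge q^{1/2}$ gives $|S_h|\le cN/H$. So the discrepancy is
$O((\log2H)^s/H)=O(H^{-1/2})$.
\end{proof}

In practice the coefficients and the seed are chosen together with the
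modulus, and one wants constants that do not depend on them. We regard a
generator with $A$ and $B$ of bounded degree as a point of a finite power of
$\Z_p$, whose coordinates are $u_0$ and the coefficients of $A$ and $B$.

\begin{prop}\label{uniform}
Let $\mathcal F$ be a compact set of generators, each satisfying the
hypotheses of Theorem 1. Assume that one of the following holds:
\begin{enumerate}
\item in all of them $B=1$ and $A$ has the same degree $\delta\ge2$,
\item in all of them $A$ and $B$ have degree at most one.
\end{enumerate}
Then the constants of Theorem 1 can be chosen to depend only on $p$,
$\mathcal F$ and $s$.
\end{prop}

\begin{proof}
By Theorem \ref{main} and (\ref{constants}), it suffices to choose $T$,
$\nu$, $\kappa$ and $C$ uniformly. In case (1) the point $\infty$ is fixed
with multiplier $0$, and in case (2) it is not periodic. So $T:=sT_0$ is
always admissible, and $\nu$ can be fixed in terms of $s$, $T$ and $\deg f$.

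Fix $a\in[p,p+T)$. In the proof of Proposition \ref{gap} we have
$\mu_1(\Psi)\le v(\Psi(n)-\Psi(0))$ for every $n\ge1$. Each difference
$\Psi(n)-\Psi(0)$ is a continuous function of the generator and of the
primitive vector $h$, and at each point one of these differences is
non-zero. Compactness gives a common $\kappa$. It remains to find a common
$C$ in Lemma \ref{poles}.

\smallskip
\noindent$\bullet$ Case (1). There is $b\ge0$ such that all the leading
coefficients have valuation at most $b$. Then $|f(x)|_p>|x|_p$ whenever
$|x|_p>p^b$. Let $C>p^{b\nu}$. As $G_h\in\Z_p[X]$ has degree at most $\nu$,
the condition $C\le|y|_p<\infty$ forces $p^b<|x|_p<\infty$. Suppose that
(\ref{return}) holds for $n_0<\cdots<n_\nu$. The points $x_i:=g^{n_i}(x)$
have distinct absolute values, so $|x_j/(x_j-x_i)|_p\le1$ for $i\ne j$.
Lagrange's formula for $G_h-y$ with these nodes gives
$|G_h(0)-y|_p\le|y|_p/C$. This is false, because $|G_h(0)|_p\le1$.

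\smallskip
\noindent$\bullet$ Case (2). Write
$f^j=(\alpha_jX+\beta_j)/(\gamma_jX+\delta_j)$, using the $j$-th power of the
matrix of coefficients of $A$ and $B$. By Lemma \ref{independent},
$\gamma_j\ne0$ for $j\ge1$. By compactness there is $b\ge0$ such that
$v(\gamma_j)\le b$ on $\mathcal F$ for $1\le j<(m+2)T$. For these $j$,
$$|x'|_p>p^b\ \Longrightarrow\ |f^j(x')|_p\le p^b,$$
where $x'=\infty$ is allowed. Let $C>p^b$. If $|G_h(x)|_p\ge C$, then
$|f^i(x)|_p>p^b$ for some $0\le i<2T$. Hence $|f^{i'}(x)|_p\le p^b$ for
$2T\le i'<(m+2)T$, and $|G_h(g^n(x))|_p\le p^b$ for $2\le n\le m$. So
(\ref{return}) can hold only for $n=1$.
\end{proof}

\begin{exmpl}
Let $p=2$. The quadratic generator $f=aX^2+bX+c$ with $a\equiv2$,
$b\equiv3\pmod4$ and $c$ odd has period $2^k$ modulo $2^k$
\cite[\S3.2.2, Exercise 8]{Knuth}. The inversive generator $f=a/X+b$ with
$a\equiv1$, $b\equiv2\pmod4$ and an odd seed has period $2^{k-1}$ for $k\ge3$
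\cite{ELT88}. Both families are compact. For them Theorem 1 holds with
constants that depend only on $s$.
\end{exmpl}

\subsection{Digits}

Exponential sums modulo prime powers were used in \cite{KMS20} to study the
last digits of Mersenne numbers. Theorem 1 gives information of the same
kind for nonlinear recurrences.

\begin{cor}
Let $(f,u_0)$ be as in Theorem 1, and let $k=k(N)\to\infty$ satisfy
$k=o((\log N)^{3/2})$. Fix a word of length $b$ in the digits
$0,\dots,p-1$, and $\varepsilon>0$. For all but $o(N)$ integers $0\le n<N$,
the frequency of this word among the $k$ lowest digits of $u_n$ in base $p$
differs from $p^{-b}$ by less than $\varepsilon$.
\end{cor}

\begin{proof}
For $j\ge b$, the word occupies the positions $j-1,\dots,j-b$ exactly when
$\{u_n/p^j\}$ lies in a certain interval of length $p^{-b}$. We approximate
the indicator function of this interval from above and below by trigonometric
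polynomials. By Markov's inequality it is then enough to show, for each fixed
integer $h\ne0$, that
$$\frac1N\sum_{n=0}^{N-1}\Big|\frac1k\sum_{j=1}^k\e(hu_n/p^j)\Big|^2
\longrightarrow0.$$
Expand the square. The pairs $(j,j')$ with $j=j'$ or
$\max(j,j')\le\sqrt k$ contribute $O(1/k)$. For $j<j'$, $j'>\sqrt k$ and $N$
large, the number $h/p^{j'}-h/p^j$ is a unit divided by $q:=p^{j'-v(h)}$. By
Theorem \ref{main}, the corresponding average over $n$ is $O(q^{-\eta})$ if
$q\le N$, and $O(\exp(-\eta(\log N)^3/(k\log p)^2))$ otherwise. Both bounds
tend to $0$ uniformly in $j$ and $j'$.
\end{proof}

\begin{exmpl}
The Fermat numbers $u_n=2^{2^n}+1$ form the orbit of $3$ under
$f=(X-1)^2+1$. For odd $p$, the $p$-part of the order of $2$ modulo $p^k$
divides $2^{\tau_k}-1$, so the periods are unbounded. Thus, in every odd
prime base and for almost all $n<N$, each fixed word has asymptotically its
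expected frequency among the last $\lfloor(\log N)^{1.49}\rfloor$ digits of
$2^{2^n}+1$.
\end{exmpl}

\bigskip
\noindent{\bf Final comment:} The prime $p$ is fixed throughout, and our
constants deteriorate quickly with $p$, since they involve the degree of
$f^T$. We obtain nothing for a large prime modulus, where short segments of
general nonlinear generators remain an open problem. We also do not improve
the exponent $2/3$, which comes from Vinogradov's method and already appears
in the linear case.

\end{document}
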